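\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\e{\varepsilon}
\def\R{\mathbb R}
\def\bP{\mathbf P}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\sE{\mathsf E}
\def\sB{\mathsf B}
\def\lv{\langle v\rangle}
\def\p{\partial}
\def\ls{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}
\title[Non-cutoff Vlasov--Maxwell--Boltzmann system]{Diffusive Limit of the Non-cutoff Vlasov--Maxwell--Boltzmann System for the Full Range of Potentials and Polynomial Tails}
\author{Claude}
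\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-species Vlasov--Maxwell--Boltzmann system without angular cutoff in $\R^3$, in the diffusive scaling. For every $\gamma>-3$ and $0<s<1$ we construct global solutions near the Maxwellian, with bounds uniform in the Knudsen number $\e$. Earlier results on this limit required $\gamma>-\frac32-2s$, Gaussian tails and a small negative Sobolev norm. Here the data need only four derivatives and finitely many velocity moments, and nothing is assumed at low frequencies. The solutions converge, uniformly in time, to the two-fluid incompressible Navier--Stokes--Fourier--Maxwell system with Ohm's law. For well-prepared data the rate is $\e$, which is optimal. For general data the non-oscillating variables converge at the rate $\e^{1/2-}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the Problem}

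The Vlasov--Maxwell--Boltzmann (VMB) system describes a dilute plasma whose particles collide and generate their own electromagnetic field. For two species, in the diffusive scaling, it reads
\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\e\p_tF_\pm+v\cdot\nabla_xF_\pm\pm(\e E+v\times B)\cdot\nabla_vF_\pm=\e^{-1}Q(F_++F_-,F_\pm),\\
&\p_tE-\nabla\times B=-\e^{-2}\textstyle\int v(F_+-F_-)\,dv,\qquad \p_tB+\nabla\times E=0,\\
&\nabla\cdot E=\e^{-1}\textstyle\int(F_+-F_-)\,dv,\qquad\nabla\cdot B=0,
\end{aligned}\right.
\end{equation}
with $x,v\in\R^3$ and Knudsen number $\e\in(0,1]$. The collision operator is
\[
Q(f,h)=\iint_{\R^3\times\mathbb S^2}\cB\,(f'_*h'-f_*h)\,dv_*d\sigma,\qquad
v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
Let $\varphi$ be the angle between $v-v_*$ and $\sigma$. We assume that $\cB=|v-v_*|^\gamma b(\cos\varphi)$ is supported in $\varphi\le\pi/2$, where
\begin{equation}\label{kernel}
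b(\cos\varphi)\sin\varphi\approx\varphi^{-1-2s},\qquad \gamma>-3,\qquad 0<s<1 .
\end{equation}

For fixed $\e$, global solutions near the Maxwellian were found by Guo \cite{Guo} and Strain \cite{St} for hard spheres, and by Duan--Lei--Yang--Zhao \cite{DLYZ17} for cutoff soft potentials. Without cutoff, Duan--Liu--Yang--Zhao \cite{DLYZ13} and Fan--Lei--Liu--Zhao \cite{FLLZ} treated soft potentials with $\gamma>\max\{-3,-\frac32-2s\}$. Cao--Deng--Li \cite{CDL} considered perturbations with polynomial tails, again for fixed $\e$.

The limit to the incompressible Navier--Stokes--Fourier--Maxwell (NSFM) system was studied for renormalized solutions by Ars\'enio--Saint-Raymond \cite{AS}, and for classical hard-sphere solutions by Jiang--Luo \cite{JLuo}. For hard spheres and data in $L^1_x$, Yang--Zhong \cite{YZ} described the initial layer and obtained the rate $\e|\ln\e|$ for well-prepared data. Jiang--Lei \cite{JLei} treated non-cutoff soft potentials with $s\ge\frac12$.

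The closest earlier result is that of Xu--Zhou--Gong--Wu \cite{XZGW}. It covers $\gamma>\max\{-3,-\frac32-2s\}$ and $0<s<1$. It assumes that $\e^{-1}\mu^{-1/2}(F-\mu)$ is small in $H^N$, $N\ge6$, with an extra exponential weight, and that the data are small in $\dot H^{-\varrho}_x$ for some $\varrho>1$. It gives no rate of convergence. The recent one-species result of Liu--Xu--Zhou \cite{LXZ} has the same lower bound on $\gamma$ and hypotheses of the same kind. In this paper we remove the restriction on $\gamma$, the Gaussian decay and the low-frequency assumption, and we prove the optimal rate.

\subsection{Reformulation of the Problem}

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F_\pm=\mu+\e g_\pm$ and $U=(g,E,B)$. Put $q_0=\mathrm{diag}(1,-1)$, $q_1=[1,-1]$ and $q_2=[1,1]$. For $h=[h_+,h_-]$ set $\bar h=h_++h_-$ and
\[
\cL h=Q(2\mu,h)+Q(\bar h,\mu)q_2,\qquad
\cN(U,h)=q_0(E+\e^{-1}v\times B)\cdot\nabla_vh-\e^{-1}Q(\bar g,h).
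\]
Then \eqref{VMB} becomes
\begin{equation}\label{rVMB}
\left\{\begin{aligned}
&\p_tg+\e^{-1}v\cdot\nabla_xg-\e^{-1}E\cdot v\mu q_1-\e^{-2}\cL g+\cN(U,g)=0,\\
&\p_tE-\nabla\times B=-\e^{-1}J(g),\quad\p_tB+\nabla\times E=0,\quad\nabla\cdot E=n(g),\quad\nabla\cdot B=0,
\end{aligned}\right.
\end{equation}
where $(n,J)(h)=\int(1,v)(h_+-h_-)\,dv$. The projection on the kernel of $\cL$ is
\[
\bP h=\Big\{\Big(\rho+u\cdot v+\theta\frac{|v|^2-3}2\Big)q_2+\frac n2q_1\Big\}\mu,\qquad
(\rho,u,\theta)=\frac12\int\Big(1,v,\frac{|v|^2}3-1\Big)\bar h\,dv .
\]
We write $h^\perp=\bP^\perp h=h-\bP h$, and call $h$ microscopic if $\bP h=0$. With $\mathsf a=v\otimes v-\frac{|v|^2}3I$ and $\mathsf b=\frac{|v|^2-5}2v$, put $\Pi(h)=\frac12\int\mathsf a\bar h\,dv$ and $\mathsf q(h)=\frac15\int\mathsf b\bar h\,dv$. The moments $\Pi,\mathsf q,J$ depend only on $h^\perp$. For a solution we set
\[
G=\e^{-1}g^\perp,\qquad V=(\rho,u,\theta,n,E,B),\qquad j=J(G),\qquad\omega=\int\Big(\frac{|v|^2}3-1\Big)(G_+-G_-)\,dv .
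\]

\subsection{Notations}

Constants are independent of $\e$ and of time unless stated otherwise. We write $\nabla=\nabla_x$ and $\p^\alpha_\beta=\p_x^\alpha\p_v^\beta$, and $\|\cdot\|$ is the $L^2$ norm.

The velocity space $W^a_m$ has the norm $|h|_{a,m}=\|\lv^mh\|_{H^a_v}$, and $|h|_m=|h|_{0,m}$. The norms of $L^2_xW^a_m$ and of $L^2_m=L^2_xW^0_m$ are $\|h\|_{a,m}$ and $\|h\|_m$. We put
\[
D_m=L^2_xW^s_{m+\gamma/2},\qquad D'_m=L^2_xW^{-s}_{m-\gamma/2}.
\]
The spaces $H^N_m$ and $D^N_m$ consist of the $h$ whose derivatives $\p^\alpha_\beta h$, $|\alpha|+|\beta|\le N$, lie in $L^2_m$ and $D_m$ respectively. Let $\mathscr S=\bigcap_{N,m}H^N_m$; for fields this means $H^\infty$. Weights do not act on fields, so that $\|U\|_m=\|g\|_m+\|(E,B)\|$. Finally, $\cP$ is the Leray projection.

\subsection{Main Results}

The energy and dissipation functionals are
\begin{align*}
\cE&=\|g\|_{H^N_k}+\|g\|_K+\|(E,B)\|_{H^N},\\
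\cD&=\|G\|_{D^N_k}+\|G\|_{D_K}+\|\nabla(\rho,u,\theta,n)\|_{H^{N-1}}+\|E\|_{H^{N-1}}+\|\nabla B\|_{H^{N-2}} .
\end{align*}

\begin{theorem}\label{thm1}
Assume \eqref{kernel}. Let $N\ge4$, and let $k$ be large enough, depending only on $\cB$. There exist $K>k$ and $\delta_1,C>0$, independent of $\e\in(0,1]$, with the following property. If the data satisfy $F_\pm(0)\ge0$, the two divergence constraints, and $\cE(0)\le\delta_1$, then \eqref{rVMB} has a global solution with $F_\pm\ge0$ and
\begin{gather}
\sup_{t\ge0}\cE(t)+\|\cD\|_{L^2(0,\infty)}\le C\cE(0),\label{main1}\\
(1+t)\|\nabla^2U(t)\|_k+(1+t)^{3/4}\|U(t)\|_{L^\infty_xW^0_k}\le C\cE(0).\label{main2}
\end{gather}
It is the only solution with $F_\pm\ge0$ that satisfies \eqref{main1}.
\end{theorem}

For the limit we restore the index $\e$, and separate the slow variables from the acoustic ones:
\[
Z^\e=(\cP u^\e,\vartheta^\e,n^\e,E^\e,B^\e),\quad\vartheta^\e=\tfrac35\theta^\e-\tfrac25\rho^\e,\qquad
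w^\e=((I-\cP)u^\e,\pi^\e),\quad\pi^\e=\rho^\e+\theta^\e .
\]

\begin{theorem}\label{thm2}
Let $U^\e$ be solutions given by Theorem \ref{thm1}, with $\delta_1$ small enough, and suppose that $e_\e=\|Z^\e(0)-Z_0\|\to0$. Then $Z^\e$ converges in $L^\infty(0,\infty;H^{N-1})$ to a solution $Z=(u,\theta,n,E,B)$, with data $Z_0$, of
\begin{equation}\label{NSFM}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u-\nu\Delta u+\nabla P=\tfrac12(nE+j\times B),&&\nabla\cdot u=0,\\
&\p_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta=0,&&j=nu+\sigma(E+u\times B-\tfrac12\nabla n),\\
&\p_tE-\nabla\times B=-j,\quad\p_tB+\nabla\times E=0,&&\nabla\cdot E=n,\quad\nabla\cdot B=0 .
\end{aligned}\right.
\end{equation}
The constants $\nu,\kappa,\sigma>0$ are defined in \eqref{coef}, and $(j^\e,\omega^\e)\rightharpoonup(j,n\theta)$ in $L^2_tH^N$. Moreover:

\textup{(1)} For every $\eta>0$,
\begin{gather}
\sup_{t\ge0}\|Z^\e-Z\|+\|w^\e\|_{L^2_tL^\infty_x}\le Ce_\e+C_\eta\e^{1/2-\eta},\label{rate1}\\
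\|\bP^\perp g^\e(t)\|_6\le C\e+C(1+t/\e^2)^{-2}\|\bP^\perp g^\e(0)\|_k.\label{rate2}
\end{gather}

\textup{(2)} Let $U=(g,E,B)$, where $g=\bP g$ has the moments $(\rho,u,\theta,n)=(-\theta,u,\theta,n)$. Then
\begin{equation}\label{rate3}
\sup_{t\ge0}\|U^\e(t)-U(t)\|_6\le C\big(\e+\|U^\e(0)-U(0)\|_k\big).
\end{equation}
\end{theorem}

\begin{remark}
The smallness hypothesis of \cite{XZGW} implies ours, with $g=\mu^{1/2}f$. The range $-3<\gamma\le-\frac32-2s$ lies outside \cite{DLYZ13,FLLZ,XZGW} even for $\e=1$. Inverse power laws belong to the earlier range, and for them the gain is in the class of data and in the rate. Our bounds are in polynomially weighted norms. We do not claim the propagation of Gaussian weights, nor the faster decay that \cite{XZGW} derives from $\dot H^{-\varrho}$ data.
\end{remark}

\begin{remark}
The power of $\e$ in \eqref{rate3} is optimal whenever $j\not\equiv0$, because $J(g^\e-g)=\e j^\e$ and $j^\e\rightharpoonup j$. We do not claim that the power in \eqref{rate1} is optimal.
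\end{remark}

\subsection{Difficulties and Innovations}

\subsubsection{Velocity growth and regularity loss}
With Gaussian weights, the electric field produces a term that grows in $v$. With polynomial weights that term disappears, but so does the exact cancellation between $E\cdot v\mu$ and the current. This cancellation is needed at top order, where $E$ is not dissipated.

We split each $x$-derivative of the solution separately into a Gaussian part and a polynomial part. The Gaussian part keeps the cancellation, and is needed only in $L^2$, with no extra weight and no $v$-derivative. The polynomial part receives the growing term and all the commutators. We show that it is $O(\e^2)$ in $L^1_t$, which absorbs both the factor $\e^{-2}$ in the coupling and the loss of regularity.

Splittings of this type go back to Caflisch \cite{Ca} and Gualdani--Mischler--Mouhot \cite{GMM}. They were used for hydrodynamic limits in \cite{BMM}, and for moving a velocity-growing term to the polynomial part in \cite{DL}.

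\subsubsection{Decay without a low-frequency assumption}
The same linear estimate, applied to $t\nabla^2U$, gives $E\in L^1_tL^\infty_x$ for data that are only square integrable in $x$. This replaces the negative Sobolev norm.

\subsubsection{Very soft potentials}
We prove the collision estimates for all $\gamma>-3$, placing fewer than $3/2$ derivatives on the first argument of $Q$. Related polynomially weighted estimates are in \cite{AMSY,CHJ,CG}, and the dyadic argument is in the spirit of \cite{GS}. As in \cite{XZGW}, the gain of $s$ derivatives compensates, by interpolation, for losses of weight.

\medskip
Section 2 contains the collision and nonlinear estimates, and Section 3 the a priori estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 4 and 5.

\section{Nonlinear Estimates}

Fix
\[
d=2|\gamma|+6,\qquad\max\{0,-\gamma-\tfrac32\}<p<\tfrac32,\qquad\max\{1,2s\}<r<1+s .
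\]
In this section $C_0$ denotes constants that do not depend on the weight exponent $m$.

\subsection{Preliminary Lemmas}

Put $z=v-v_*$ and $v_\tau=v+\tau(v'-v)$ for $0\le\tau\le1$. Then $|v'-v|=|z|\sin\frac\varphi2$ and $|v_\tau-v_*|=c_\tau(\varphi)|z|$, where $\cos\frac\varphi2=c_1\le c_\tau\le1$. For fixed $v_*$, rotation invariance gives
\begin{equation}\label{reg}
\begin{gathered}
\iint\Phi(|z|,\varphi)H(v_\tau)\,d\sigma dv=\iint c_\tau^{-3}\Phi(|z|/c_\tau,\varphi)H(v)\,d\sigma dv,\\
\iint\Phi(|z|,\varphi)H(v')(v'-v)\,d\sigma dv=0 .
\end{gathered}
\end{equation}
In particular we have the cancellation lemma of \cite{ADVW}:
\begin{equation}\label{cancel}
\iint\cB(H'-H)\,d\sigma dv=c_*\int|z|^\gamma H\,dv,\qquad c_*=\int b\,(\cos^{-3-\gamma}\tfrac\varphi2-1)\,d\sigma .
\end{equation}
Singular integrals are understood as limits of their truncations to $\varphi>\eta$. For fixed $v$ and $\varphi$, the change of variables $v_*\to v'$ produces in the same way the factor $\sin^{-3}\frac\varphi2$. Hence, by Cauchy--Schwarz, for $m\ge4$,
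\begin{equation}\label{sing}
\iiint b\,(\sqrt2\sin\tfrac\varphi2)^m|f_*gh'|\le C_0\|g\|_{L^1}|f|_0|h|_0 .
\end{equation}
Finally, with $y=\jb{v_*}/\lv$,
\begin{equation}\label{geom}
\jb{v'}^2/\lv^2=\cos^2\tfrac\varphi2+y^2\sin^2\tfrac\varphi2+\zeta y\sin\varphi ,
\end{equation}
where $|\zeta|\le1$ and $\zeta$ has mean zero over the azimuthal angle. Indeed, $\lv\jb{v_*}\zeta=|z|\,v\cdot e$, where $e\perp z$ is the azimuthal direction of $\sigma$, and $|z||v\cdot e|\le|v\times v_*|$.

\begin{lemma}\label{upper}
For $m\ge4$,
\begin{align}
|Q(f,g)|_m&\le C_m|f|_d|g|_{2,m+d}+C_0|f|_{m+\gamma}|g|_d,\label{Qa}\\
|Q(f,g)|_m&\le C_m|f|_{p,d}|g|_{r,m+d}+C_0|f|_{m+\gamma}|g|_d,\label{Qb}\\
|Q(f,g)|_{-s,m}&\le C_m|f|_{p,d}|g|_{s,m+d}+C_m|f|_{m+\gamma}|g|_d.\label{Qc}
\end{align}
\end{lemma}

\begin{proof}
Subscripts on the integrals below refer to the size of $|v'-v|$. Write $\jb{Q(f,g),h}=I^++I^0$ with $I^+=\int_{>1}\cB f_*gh'$.

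On the domain of $I^+$ we have $|z|\ge1$, so that $|z|^\gamma\ls\lv^{|\gamma|}\jb{v_*}^\gamma$ and $\int_{>1}\cB\,d\sigma\ls\jb z^{|\gamma|+2}$. By \eqref{geom},
\[
\jb{v'}^m\le C_m\lv^m+(\sqrt2\sin\tfrac\varphi2)^m\jb{v_*}^m .
\]
For the first term use Cauchy--Schwarz and \eqref{reg}, and for the second use \eqref{sing}. This gives
\[
|I^+|\le\big(C_m|f|_d|g|_{m+d}+C_0|f|_{m+\gamma}|g|_d\big)|h|_{-m}.
\]

By \eqref{cancel}, the remaining part has the two expressions
\begin{align*}
I^0&=\int_{\le1}\cB f_*g(h'-h)-\int_{>1}\cB f_*gh\\
&=\int_{\le1}\cB f_*(g-g')h'-\int_{>1}\cB f_*g'h'+c_*\iint|z|^\gamma f_*gh .
\end{align*}
In both, $g$ and $h$ are evaluated at distance at most one, so weights can be moved from one to the other. For $0<\lambda\le1$,
\begin{gather*}
\int_{>\lambda}b\,d\sigma\ls\lambda^{-2s}|z|^{2s},\qquad\Big|\int_{\le\lambda}b\,(v'-v)\,d\sigma\Big|\ls\lambda^{1-2s}\jb z^2,\\
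\int_{\le\lambda}b\,|v'-v|^2d\sigma\ls\min\{|z|^2,\lambda^{2-2s}|z|^{2s}\}.
\end{gather*}
By the choice of $p$ and Sobolev embedding, $\int|z|^\gamma\jb z^2|f_*|\,dv_*\ls|f|_{p,d}\lv^d$.

On $\{|v'-v|\le\lambda\}$, expand $h'-h$ to second order about $v$ in the first expression. In the second, expand $g-g'$ about $v'$; the linear term then vanishes by \eqref{reg}. Cauchy--Schwarz and \eqref{reg} yield
\[
|I^0|\ls|f|_{p,d}\,\lambda^{-2s}\min\Big\{|g|_{m+d}\sum_{i=0}^2\lambda^i|h|_{i,-m},\ |h|_{-m}\sum_{i=0}^2\lambda^i|g|_{i,m+d}\Big\}.
\]
Decompose $\lv^{m+d}g$ and $\lv^{-m}h$ into Littlewood--Paley pieces of frequencies $2^i$ and $2^{i'}$, with $i,i'\ge0$. The choice $\lambda=2^{-\min(i,i')}$ gives the factor $2^{2s\min(i,i')}=2^{si+si'-s|i-i'|}$, and Schur's test proves \eqref{Qc}. Decomposing only $g$ proves \eqref{Qb}, since $r>2s$.

For \eqref{Qa}, use the second expression with $\lambda=1$. The Taylor remainder has the kernel $|z|^{\gamma+2}$, which is locally in $L^2$, so $|f|_d$ suffices. The only other singular term is the part $|z|\le1$ of the last integral. By Young's inequality it is bounded by $C|f|_0\|\lv^mg\|_{L^\infty}|h|_{-m}$, and $H^2\subset L^\infty$.
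\end{proof}

\begin{lemma}\label{coer}
There is $\delta_*>0$ with the following property. Let $F=2\mu+\phi\ge0$ with $|\phi|_{2,d}\le\delta_*$. For all large $m$,
\[
\jb{Q(F,h),\lv^{2m}h}\le-c_m|h|^2_{s,m+\gamma/2}-\Lambda_m|h|^2_{m+\gamma/2}+C_m\|h\|^2_{L^2(|v|\le R_m)}+|\phi|^2_{m+\gamma/2}|h|_d^2,
\]
where $c_m>0$ and $\Lambda_m\to\infty$ as $m\to\infty$.
\end{lemma}

\begin{proof}
For small $\delta_*$ we have $F\ge c>0$ on the unit ball, and
\[
\lv^\gamma\ls\int|z|^\gamma F_*\,dv_*\le\int|z|^\gamma F_*\jb{v_*}^2dv_*\ls\lv^\gamma .
\]
Let $f=\lv^mh$ and $\varpi=\jb{v'}^m/\lv^m$. The left side of the lemma equals $\int\cB F_*(\varpi ff'-f^2)$. Let $\Omega=\{y\sin\frac\varphi2\le3\}$. Put $\tilde\varpi=\varpi$ on $\Omega$, and $\tilde\varpi=1$ elsewhere.

Off $\Omega$ we have $|z|\approx\jb{v_*}$ and, by \eqref{geom}, $\lv\le\jb{v'}\le\sqrt2\sin\frac\varphi2\,\jb{v_*}$. By \eqref{sing}, replacing $\varpi$ by $\tilde\varpi$ therefore costs at most
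\begin{equation}\label{cost}
C_0|F|_{m+\gamma/2}|h|_d|h|_{m+\gamma/2}.
\end{equation}
Next,
\[
\tilde\varpi ff'-f^2=-\tfrac12(f'-\tilde\varpi f)^2+\tfrac12(f'^2-f^2)+\tfrac12(\tilde\varpi^2-1)f^2 .
\]
On $\Omega$, expand the $m$-th power of \eqref{geom} to second order about $\cos^2\frac\varphi2$. The term linear in $\zeta$ has mean zero, and $y>1$ off $\Omega$. Hence
\[
\int b\,(\tilde\varpi^2-1)\,d\sigma\le-a_m+C_my^2,\qquad\int b\,(\tilde\varpi-1)^2d\sigma\le C_m(1+y^2),
\]
where $a_m=\int b\,(1-\cos^{2m}\frac\varphi2)\,d\sigma\to\infty$. By \eqref{cancel}, for large $m$ the last two terms of the identity contribute at most $-ca_m|f|^2_{\gamma/2}+C_m|f|^2_{\gamma/2-1}$.

For the first term we use the following bound from \cite{ADVW}. If $A$ is a ball, then
\[
\int b\,1_A(v_*)(H'-H)^2\ge c_A\int_{|\xi|\ge1}|\xi|^{2s}|\hat H|^2d\xi .
\]
Take disjoint closed balls $A_1,A_2$ in the unit ball. Take smooth $\chi_1,\chi_2$, constant near infinity, with $\chi_1+\chi_2=1$ and $\chi_i=0$ near $A_i$. Let $\psi_i=\chi_i\lv^{\gamma/2}$. For $v_*\in A_i$ we have $|z|^\gamma\gtrsim\psi_i^2$ and $|\psi_i'-\psi_i|\ls\varphi\jb{v'}^{\gamma/2}$. Applying the bound to $H=\psi_if$, we obtain
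\[
\int\cB F_*(f'-\tilde\varpi f)^2\ge\tfrac12\int\cB F_*(f'-f)^2-C_m|f|^2_{\gamma/2}\ge c|f|^2_{s,\gamma/2}-C_m|f|^2_{\gamma/2}.
\]
We keep only a fraction $1/C_m$ of this nonnegative integral. Young's inequality in \eqref{cost} finishes the proof, because lower weights are absorbed outside a large ball.
\end{proof}

By \eqref{Qa},
\begin{equation}\label{Qmu}
|Q(h,\mu)|_{m-\gamma/2}\le C_m|h|_d+C_0|h|_{m+\gamma/2}.
\end{equation}
Fix $m_0\ge3d$ such that, for $m\ge m_0$, Lemma \ref{coer} holds and $\Lambda_m$ is much larger than this $C_0$. We take
\[
k\ge m_0+2|\gamma|,\qquad\ell=k+2d .
\]

\begin{lemma}\label{gauss}
Let $Lf=-\mu^{-1/2}\cL(\mu^{1/2}f)$ and $f^\perp=\mu^{-1/2}(\mu^{1/2}f)^\perp$. Then $\jb{Lf,f}\gtrsim|f^\perp|^2_{s,\gamma/2}$.
\end{lemma}

\begin{proof}
On $f_++f_-$ the operator acts as $2L_0$, where $L_0$ is the one-species linearized operator. On $f_+-f_-$ it acts as $2L_1$, where $L_1f=-\mu^{-1/2}Q(\mu,\mu^{1/2}f)$. Let $P_0$ be the orthogonal projection on $\ker L_0$. By \cite[Propositions 2.1 and 2.2]{AMUXY}, which hold under \eqref{kernel}, there is a norm $|\cdot|_*\gtrsim|\cdot|_{s,\gamma/2}$ such that
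\[
|(I-P_0)f|_*^2\ls\jb{L_0f,f}\le2\jb{L_1f,f}\ls|f|_*^2 .
\]
The form of $L_1$ is nonnegative and vanishes only on multiples of $\mu^{1/2}$. Since $\ker L_0$ is finite dimensional,
\[
|P_0f-\jb{f,\mu^{1/2}}\mu^{1/2}|_*^2\ls\jb{L_1P_0f,P_0f}\ls\jb{L_1f,f}+|(I-P_0)f|_*^2\ls\jb{L_1f,f}.\qedhere
\]
\end{proof}

\begin{lemma}\label{interp}
Let $a'\ge0$, $0\le\varrho<1$, $a\ge2\varrho$ and $a+a'<N-(N-2)\varrho$. If $K$ is large enough, then
\begin{align*}
\||\nabla|^ah\|_{a',\ell}&\ls\|\nabla^2h\|_k^\varrho\,(\|h\|_{H^N_k}+\|h\|_K)^{1-\varrho},\\
\||\nabla|^ah\|_{a'+s,\ell}&\ls\|\nabla^2h\|_{D_k}^\varrho(\|h\|_{D^N_k}+\|h\|_{D_K})^{1-\varrho}.
\end{align*}
Moreover, for large $K$ and every $\eta>0$,
\begin{equation}\label{sharp}
\|h\|_\sharp:=\sum_{|\alpha|+|\beta|\le N-1}\|\p^\alpha_\beta h\|_{r,\ell}\le\eta(\|h\|_{D^N_k}+\|h\|_{D_K})+C_\eta\|h\| .
\end{equation}
\end{lemma}

\begin{proof}
Up to constants, $\||\nabla|^ah\|_{a',m}$ is logarithmically convex in $(a,a',m)$. The point $(a,a',\ell)$ is a convex combination of three points: $(2,0,k)$ with coefficient $\varrho$, a point $(a_1,a_1',k)$ with $a_1+a_1'\le N$, and a point $(0,0,K')$. This proves the first inequality for $K\ge K'$. The second is proved in the same way. For \eqref{sharp}, take $\varrho=0$, note that $N-1+r-s<N$, and interpolate once more with $\|h\|$.
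\end{proof}

The lemma is used for finitely many exponents only, and this fixes $K$.

\subsection{Estimates on the Nonlinear Terms}

Until the end of Section 4.1, $U\in C([0,T];\mathscr S)$ is a solution with $F_\pm\ge0$, and time norms are taken on $[0,T]$. For $H=(h,\sE,\sB)$ define
\begin{align*}
\cM(H)&=\big\|\big(|\nabla|\jb\nabla^{-1}\bP h,\ n(h),\ \jb\nabla^{-1}\sE,\ |\nabla|\jb\nabla^{-2}\sB\big)\big\|_{L^2_tL^2},\\
\nn H&=\sup_t\|H\|_k+\e^{-1}\|h^\perp\|_{L^2_tD_k}+\cM(H).
\end{align*}
We assume that, for a small $\delta_0$,
\begin{equation}\label{apriori}
\delta:=X+Y\le\delta_0,\qquad X=\sup_t\cE+\|\cD\|_{L^2_t},\qquad Y=\nn{t\nabla^2U}.
\end{equation}
In particular, Lemma \ref{coer} applies at each $(t,x)$ with $\phi=\e\bar g$. We write $L^{1,2}_t=L^1_t\cap L^2_t$. Note that $\|V\|_{L^\infty}+\|G\|_\sharp\ls\cD$.

\begin{lemma}\label{decay}
There is $\varrho\in(\frac12,\frac34)$ such that
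\begin{gather}
(1+t)^{3/4}\|U\|_{L^\infty_xW^0_k}+(1+t)^\varrho\|g\|_{L^\infty_xW^p_\ell}\ls\delta,\label{d1}\\
\Big\|\,\|(n,E)\|_{L^\infty}+\|G\|_{L^\infty_xW^r_\ell}+\|\nabla G\|_{L^3_xW^r_\ell}+\|\nabla^2G\|_{H^{1/2}_xW^0_\ell}\Big\|_{L^{1,2}_t}\ls\delta,\label{d2}\\
\|\nabla^2G\|_{L^{1,2}_tL^2_\ell}\ls X^{1/4}\delta^{3/4}.\label{d3}
\end{gather}
\end{lemma}

\begin{proof}
The inequality $\|\cdot\|_{L^\infty}\ls\|\cdot\|^{1/4}\|\nabla^2\cdot\|^{3/4}$ gives the first part of \eqref{d1}. It also gives $\|(1+t)^{3/4}n\|_{L^2_tL^\infty}\ls\delta$. For $\tau=1+t$ we have $\int(\jb\xi^3+\tau|\xi|^2\jb\xi^{-1})^{-2}d\xi\ls\tau^{-3/2}$. Thus
\[
\tau^{3/4}\|E\|_{L^\infty}\ls\|E\|_{H^3}+\tau\|\nabla^2\jb\nabla^{-1}E\|,
\]
and the right side is $O(\delta)$ in $L^2_t$.

For the other terms use $\dot H^{3/2-\eta}\cap\dot H^{3/2+\eta}\subset L^\infty$, $\dot H^{1/2}\subset L^3$ and Lemma \ref{interp}. Take $(a,a')=(\frac32\pm\eta,p)$ for $g$. Take $(\frac32\pm\eta,r-s)$, $(\frac32,r-s)$, $(2,0)$ and $(\frac52,0)$ for $G$. In every case $a+a'<3$ when $\eta$ is small, so some $\varrho>\frac12$ is admissible. For \eqref{d3} take $(a,a',\varrho)=(2,0,\frac34)$. Finally, a bound in $L^2_t$ with the weight $(1+t)^\varrho$, $\varrho>\frac12$, implies a bound in $L^{1,2}_t$.
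\end{proof}

\begin{lemma}\label{comm}
For $|\alpha|+|\beta|\le N$,
\begin{align}
\e\|[\p^\alpha_\beta,\cN(U,\cdot)]h\|_{k-\gamma/2}&\ls\cE\|h\|_\sharp+\|g\|_{H^N_{k+\gamma/2}}\|h\|_{H^{N-1}_d},\label{c1}\\
\e\|[\p^\alpha,\cN(U,\cdot)]h\|_{k-\gamma/2}&\ls\cD\|h\|_\sharp+\cE\|h\|_{L^\infty_xW^1_\ell}.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
We use $H^i_x\cdot H_x^{i'}\subset L^2_x$ for $i,i'\ge0$ and $i+i'\ge2$. Consider $Q(\p^a\bar g,\p^{a'}h)$, with multi-indices in $(x,v)$ such that $|a|\ge1$ and $|a|+|a'|\le N$.

If $|a|=1$, use \eqref{Qb} and $H^3_d\subset L^\infty_xW^p_d$. If $|a|\ge2$, use \eqref{Qa}, with $\p^ag\in H_x^{N-|a|}W^0_d$ and $\p^{a'}h\in H_x^{N-2-|a'|}W^2_\ell$. The last terms of \eqref{Qa} and \eqref{Qb} give the last term of \eqref{c1}. If $\beta=0$, every norm of $g$ that occurs contains an $x$-derivative, and is bounded by $\cD$.

A Lorentz term is bounded by $|\p^a(E,B)|\,|\p^{a'}h|_{1,\ell}$ with $|a'|\le N-1$. If $|a|\le N-1$, put the field in $H^{N-1-|a|}$ and the other factor in $H_x^{N-1-|a'|}$. For $a\ne0$ this norm of the field is bounded by both $\cE$ and $\cD$. If $|a|=N$, put the field in $L^2$ and $h$ in $L^\infty_xW^1_\ell$.
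\end{proof}

Let $U^P=(\bP g,E,B)$. The function $\e\cN(U^P,\bP g)$ is quadratic in $V$, with coefficients that are $O(\lv^C\mu)$. Its macroscopic part is $-\frac\e2nE\cdot v\mu q_2$. Therefore
\begin{equation}\label{split}
\p^\alpha\cN(U,g)=\cN(U,\p^\alpha g^\perp)-S_1^\alpha-\e^{-1}S_2^\alpha,
\end{equation}
where
\begin{align*}
S_1^\alpha&=-\e[\p^\alpha,\cN(U,\cdot)]G+\p^\alpha Q(\bar G,\bP g)+\tfrac12\p^\alpha(nE)\cdot v\mu q_2,\\
S_2^\alpha&=-\e\,\p^\alpha\bP^\perp\cN(U^P,\bP g).
\end{align*}
For a pair $S=(S_1,S_2)$ put
\[
\|S\|_{\rm src}=\|S_1\|_{L^{1,2}_tL^2_{k-\gamma/2}}+\|\mu^{-3/4}S_2\|_{L^2_tL^2}.
\]

\begin{lemma}\label{source}
We have $\|S^\alpha\|_{\rm src}\ls\delta^2$ for $|\alpha|\le N$, and $\|tS^\alpha\|_{\rm src}\ls\delta^2$ for $|\alpha|=2$.
\end{lemma}

\begin{proof}
Let $i=|\alpha|$. By \eqref{Qa} and the Gagliardo--Nirenberg inequalities,
\begin{align*}
\|\mu^{-3/4}S_2^\alpha\|&\ls\|V\|_{L^\infty}\|\nabla^iV\|,\qquad\|\p^\alpha(nE)\|\ls\|(n,E)\|_{L^\infty}\|\nabla^iV\|,\\
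\|\p^\alpha Q(\bar G,\bP g)\|_{k-\gamma/2}&\ls\|V\|_{L^\infty}\|\nabla^iG\|_{k+\gamma/2}+\|G\|_{L^\infty_xW^0_\ell}\|\nabla^iV\| .
\end{align*}
Here $\|V\|_{L^\infty}$ is $O(\delta)$ in $L^2_t\cap L^\infty_t$. With \eqref{d2}, these terms satisfy both claims.

Consider the commutator. Since $\|g\|_{H^N_{k+\gamma/2}}\ls\cE+\e\cD$ and $\e\|G\|_{H^N_d}\ls\cE$, \eqref{c1} gives
\begin{equation}\label{c3}
\e\|[\p^\alpha_\beta,\cN(U,\cdot)]G\|_{k-\gamma/2}\ls\cE\cD .
\end{equation}
This is the bound in $L^2_t$. The bound in $L^1_t$ follows from \eqref{c2} and \eqref{d2}.

For $|\alpha|=2$ the commutator consists of $\e\cN(\nabla^2U,G)$ and $\e\cN(\nabla U,\nabla G)$. Write $U=U^P+(\e G,0,0)$. Use \eqref{Qb} for the first part, \eqref{Qa} for the second, and $\dot H^1\subset L^6$. This gives the bound
\[
\|\nabla^2V\|\big(\|G\|_{L^\infty_xW^r_\ell}+\|\nabla G\|_{L^3_xW^r_\ell}\big)+\e\|\nabla^2G\|_d\|G\|_\sharp+\e\|\nabla^2G\|_{k+\gamma/2}\|G\|_{H^N_d}.
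\]
Multiply by $t$. The first term is $O(\delta^2)$ in $L^{1,2}_t$ by \eqref{d2}. In each of the other two, both factors are $O(\delta)$ in $L^2_t$, and one of them, multiplied by $\e$, is also $O(\delta)$ in $L^\infty_t$.
\end{proof}

\section{The a Priori Estimates}

Motivated by \eqref{split}, we study smooth solutions $H=(h,\sE,\sB)$ of the linear system
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\p_th+\e^{-1}v\cdot\nabla h-\e^{-1}\sE\cdot v\mu q_1-\e^{-2}\cL h+\cN(U,h^\perp)=S_1+\e^{-1}S_2+R_0,\\
&\p_t\sE-\nabla\times\sB+\e^{-1}J(h)=R_1,\qquad\p_t\sB+\nabla\times\sE=R_2,\\
&\nabla\cdot\sE=n(h),\qquad\nabla\cdot\sB=0 .
\end{aligned}\right.
\end{equation}
We assume $\bP S_2=0$ and $\bP R_0=R_0$. With $R=(R_0,R_1,R_2)$, put
\[
\cS=\|H(0)\|_k+\|S\|_{\rm src}+\||\nabla|^{-1}\jb\nabla^2R\|_{L^2_tL^2}.
\]

\subsection{Macroscopic Estimate}

The first lemma adapts the moment method of \cite{Guo,DS}.

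\begin{lemma}\label{macro}
We have $\cM(H)\ls\sup_t\|H\|_k+\e^{-1}\|h^\perp\|_{L^2_tD_k}+\cS$.
\end{lemma}

\begin{proof}
In this proof the moments are those of $h$. Put $\Theta=\e^{-1}\|h^\perp\|_{L^2_tD_k}+\cS$. Let $O$ denote any term with $\|\jb\nabla^{-1}O\|_{L^2_tL^2}\ls\Theta$. Multiply \eqref{lin} by $\e$ and take moments. By Lemma \ref{upper} with $m=6$,
\begin{gather*}
\e\p_t\Pi+\nabla u+\nabla u^T-\tfrac23(\nabla\cdot u)I=O,\qquad\e\p_t\mathsf q+\nabla\theta=O,\\
\e\p_tu+\nabla(\rho+\theta)=O,\qquad\e\p_tJ+\nabla n-2\sE=O,\\
\e\p_t\rho+\nabla\cdot u=O,\qquad\e\p_t\theta+\tfrac23\nabla\cdot u=O,\qquad\e\p_tn=O .
\end{gather*}
Pair each of the first four equations with $\jb\nabla^{-2}$ applied to the terms that follow its time derivative. Pair Amp\`ere's law with $-\jb\nabla^{-4}\nabla\times\sB$. Integrate by parts in $t$, and use the equations to replace the time derivatives of $\rho,u,\theta,n,\sE,\sB$.

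Let $\Xi=\sup_t\|H\|_k^2+\Theta(\Theta+\cM)$. With all norms in $L^2_tL^2$, we obtain
\begin{gather*}
\||\nabla|\jb\nabla^{-1}(u,\theta)\|^2\ls\Xi,\qquad\||\nabla|\jb\nabla^{-1}(\rho+\theta)\|^2\ls\Xi+\||\nabla|\jb\nabla^{-1}u\|^2,\\
\|n\|^2+\|\jb\nabla^{-1}\sE\|^2\ls\Xi,\qquad\||\nabla|\jb\nabla^{-2}\sB\|^2\ls\Xi+\|\jb\nabla^{-1}\sE\|^2 .
\end{gather*}
For the third bound we used that, by Gauss' law, $|i\xi\hat n-2\hat\sE|^2=(|\xi|^2+4)|\hat n|^2+4|\hat\sE|^2$. Hence $\cM^2\ls\Xi$, which proves the lemma.
\end{proof}

\subsection{Energy Estimate for the Linear System}

Let $\chi\in C_c^\infty(\R^3_v)$ be nonnegative and equal to one on a large ball. For a large constant $M$ put
\[
\cT h=\p_th+\e^{-1}v\cdot\nabla h+\cN(U,h)-\e^{-2}(\cL-M\chi)h .
\]

\begin{lemma}\label{T1}
One can choose $M$ and $\chi$ so that, for $m\in\{k-2|\gamma|,k-|\gamma|,k,K\}$,
\begin{equation}\label{Ten}
\frac12\frac d{dt}\|h\|_m^2+\frac c{\e^2}\|h\|_{D_m}^2\le(\cT h,\lv^{2m}h)+C\|E\|_{L^\infty}\|h\|_m^2+\int|\bar g|^2_{m+\gamma/2}|h|_d^2\,dx .
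\end{equation}
This holds whenever $h\in L^2_tD_{m'}$ and $\cT h\in L^2_tD'_{m'}$ for all $m'$. For data in $\mathscr S$ and $S\in C_t\mathscr S$, the equation $\cT h=S$ has a unique solution in $C_t\mathscr S$.
\end{lemma}

\begin{proof}
The magnetic term commutes with radial weights, and $|\nabla_v\lv^m|\ls\lv^m$. So for smooth $h$, \eqref{Ten} follows from Lemma \ref{coer} and \eqref{Qmu}. For general $h$, mollify in $(x,v)$. The collision terms belong to $L^2_tD'_m$ by Lemma \ref{upper}, and the transport commutators tend to zero by Friedrichs' lemma.

For existence, add $\eta(\Delta_x+\nabla_v\cdot\lv^{2a}\nabla_v-\lv^{2a})h$ to the right side, with $a$ large. By Lemma \ref{upper} the other terms are then of lower order, and parabolic theory gives a solution in $C_t\mathscr S$. The commutators of the added operator with weights and derivatives are absorbed by its own dissipation, up to terms handled by Gronwall's lemma or at the previous order.

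The energy estimate bounds every $\|h\|_m$, uniformly in $\eta$. At order $i$, the transport commutator is bounded by $C\|h\|_{H^i_m}$. As in Lemma \ref{comm} and \eqref{sharp}, the other commutators are bounded in $L^2_{m-\gamma/2}$ by $\eta'\|h\|_{D^i_m}+C\|h\|_{m'}$, with $\eta'$ small and $m'$ large. Thus all the $H^i_m$ norms are bounded uniformly in $\eta$, and we let $\eta\to0$.
\end{proof}

\begin{lemma}\label{T2}
Let $h$ be as in Lemma \ref{T1}, and let $\cT h=S+S'$ with $S\in C_t\mathscr S$. Then
\begin{multline*}
\|h\|_{L^\infty_tL^2_k}+\e^{-1}\|h\|_{L^2_tD_k}+\e^{-2}\|h\|_{L^1_tL^2_d}\\
\ls\|h(0)\|_k+\|S\|_{L^{1,2}_tL^2_{k-\gamma/2}}+\|(1+t)^\varrho S'\|_{L^2_tD'_k}.
\end{multline*}
\end{lemma}

\begin{proof}
For $m\le k$ the last term of \eqref{Ten} is absorbed, by \eqref{d1}. Also $\|E\|_{L^\infty}\in L^1_t$ by \eqref{d2}. So on $[t_0,T]$,
\begin{equation}\label{Tb}
\|h\|_{L^\infty_tL^2_m}+\e^{-1}\|h\|_{L^2_tD_m}\ls\|h(t_0)\|_m+\e\|\cT h\|_{L^2_tD'_m}.
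\end{equation}
With $m=k$ this bounds the first two terms.

Next let $m=k-|\gamma|$ and
\[
\psi(t)=\min\{1+(t-t_0)/\e^2,\ (1+t)^\varrho/\e\}.
\]
Then $\psi(t_0)=1$, $|\psi'|\le\e^{-2}$ and $\|1/\psi\|_{L^2(t_0,\infty)}\ls\e$. Apply \eqref{Tb} to $\psi h$ with the weight $m-|\gamma|$. The extra source satisfies $\e\|\psi'h\|_{D'_{m-|\gamma|}}\ls\e^{-1}\|h\|_{D_m}$, which is controlled by \eqref{Tb} with the weight $m$. By Cauchy--Schwarz in time,
\[
\e^{-2}\|h\|_{L^1_tL^2_d}\ls\e^{-1}\|\psi h\|_{L^2_tD_{m-|\gamma|}}\ls\|h(t_0)\|_m+\|(1+t)^\varrho\cT h\|_{L^2_tD'_m}.
\]
Apply this, for each $t_0$, to the solution of $\cT h=0$ with datum $S(t_0)$. By Duhamel's formula, the solution with zero data and source $S$ is $O(\e^2\|S\|_{L^1_tL^2_m})$ in $L^1_tL^2_d$. To the rest of $h$ apply the same bound with $t_0=0$.
\end{proof}

\begin{proposition}\label{key}
Under \eqref{apriori}, $\nn H\ls\cS$.
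\end{proposition}

\begin{proof}
Let $\mathcal F=q_0(E+\e^{-1}v\times B)$ and $\mathsf p=\mu^{-1/2}\bP h$. Let $f$ solve, with $f(0)=0$,
\begin{multline}\label{feq}
\p_tf+\e^{-1}v\cdot\nabla f+\mathcal F\cdot\nabla_v(f-\mathsf p)+\e^{-2}Lf\\
=\mu^{-1/2}\big[\e^{-2}M\chi(h-\mu^{1/2}f)+\e^{-1}\sE\cdot v\mu q_1+\e^{-1}S_2+R_0\big].
\end{multline}
Here $H$ is given, the transport operator is skew, and $L+M\chi\ge0$. So Galerkin's method provides a weak solution that satisfies the energy inequality. Put
\[
h_1=h-\mu^{1/2}f,\qquad f^\flat=f-\mathsf p=f^\perp-\mu^{-1/2}\bP h_1,\qquad h^\flat=\mu^{1/2}f^\flat,
\]
so that $h^\perp=h_1+h^\flat$. We have
\[
\mu^{1/2}\mathcal F\cdot\nabla_vf^\flat=\mathcal F\cdot\nabla_vh^\flat+\tfrac12q_0E\cdot v\,h^\flat .
\]
Subtracting $\mu^{1/2}$ times \eqref{feq} from \eqref{lin} therefore gives
\begin{equation}\label{h1eq}
\cT h_1=S_1+\tfrac12q_0E\cdot v\,h^\flat+\e^{-1}Q(\bar g,h^\flat),\qquad h_1(0)=h(0).
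\end{equation}

Let $A_1$ be the left side of Lemma \ref{T2} for $h_1$, and let
\[
A_2=\sup_t\|(f,\sE,\sB)\|+\e^{-1}\|f^\perp\|_{L^2_tD_0},\qquad A=A_1+A_2 .
\]
Then $\e^{-1}\|f^\flat\|_{L^2_tD_0}\ls A$. By Lemma \ref{macro}, $\nn H\ls A+\cS$.

By \eqref{Qc} and \eqref{d1}, the last two terms of \eqref{h1eq} are bounded in $D'_k$ by $C\delta(1+t)^{-\varrho}\e^{-1}\|f^\flat\|_{D_0}$. Lemma \ref{T2} gives
\begin{equation}\label{A1}
A_1\ls\cS+\delta A .
\end{equation}

Now add the Maxwell energy identity to the energy inequality for \eqref{feq}. The terms containing $\sE$ and the current combine to $-\e^{-1}(\sE,J(h_1))$. This term and $\e^{-2}M(\chi h_1,\mu^{-1/2}f)$ are bounded, after integration in time, by
\[
C\e^{-2}\|h_1\|_{L^1_tL^2_d}\sup_t\|(f,\sE)\|\ls A_1A_2 .
\]
By skewness, the Lorentz term contributes $(\mathcal F\cdot\nabla_v\mathsf p,f^\flat)$. Its time integral is at most
\[
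C\|(E,B)\|_{L^2_tL^\infty}\sup_t\|\bP h\|\ \e^{-1}\|f^\flat\|_{L^2_tD_0}\ls\delta A^2 .
\]
The source $S_2$ pairs only with $f^\perp$, and contributes at most $C\cS A_2$. The sources $R$ pair with $(\bP h-\bP h_1,\sE,\sB)$, and contribute at most $C\cS(\cM+A_1)$. By Lemma \ref{gauss},
\[
A_2^2\ls A_1A_2+\cS(\cS+A)+\delta A^2 .
\]
Together with \eqref{A1}, this gives $A\ls\cS$ for small $\delta_0$.
\end{proof}

\subsection{Uniform Energy Estimates}

\begin{proposition}\label{Xest}
Under \eqref{apriori}, $X\ls\cE(0)+\delta^{3/2}$.
\end{proposition}

\begin{proof}
By \eqref{split}, $\p^\alpha U$ solves \eqref{lin} with $R=0$. Proposition \ref{key} and Lemma \ref{source} give
\[
X_0:=\sum_{|\alpha|\le N}\nn{\p^\alpha U}\ls\cE(0)+\delta^2 .
\]
Let $\cD_0$ be $\cD$ without the term of weight $K$ and without the terms with $\beta\ne0$. Then $\|\cD_0\|_{L^2_t}\ls X_0$.

It remains to estimate the weight $K$ and the $v$-derivatives of $g^\perp$. By \eqref{rVMB},
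\[
\e\cT g^\perp=M\chi G+\Psi,\qquad\Psi=E\cdot v\mu q_1-(\e\p_t+v\cdot\nabla)\bP g-\e\cN(U,\bP g),
\]
where $\e\p_t\bP g=-\bP[v\cdot\nabla g+q_0(\e E+v\times B)\cdot\nabla_vg]$. By \eqref{Qa}, for $|\alpha|\le N-1$ and $|\alpha|+|\beta|\le N$,
\[
\|\Psi\|_{K-\gamma/2}+\|\p^\alpha_\beta\Psi\|_{k-\gamma/2}\ls\cD_0+\cE\cD .
\]

Apply \eqref{Ten} to $g^\perp$ with $m=K$. Its last term is at most $C(\cE+\e\cD)^2\|g^\perp\|^2_{L^\infty_xW^0_d}\ls\cE^2\cD^2$.

Apply \eqref{Ten} also to $\p^\alpha_\beta g^\perp$ with $m=k$, for $\beta\ne0$ and $|\alpha|+|\beta|\le N$. Here
\begin{multline*}
\e\cT\p^\alpha_\beta g^\perp=M\chi\p^\alpha_\beta G+[\p_\beta,\cL]\p^\alpha G+\p^\alpha_\beta\Psi\\
-\e[\p^\alpha_\beta,\cN(U,\cdot)]g^\perp-[\p_\beta,v\cdot\nabla]\p^\alpha g^\perp,
\end{multline*}
and this is paired with $\lv^{2k}\p^\alpha_\beta G$. By \eqref{Qa}, \eqref{Qb} and \eqref{c3}, the first four terms are bounded in $L^2_{k-\gamma/2}$ by $C(\|G\|_\sharp+\cD_0+\cE\cD)$. The last is bounded in $L^2_{k+\gamma/2}$ by $C\cD$, while $\|\p^\alpha_\beta G\|_{k-\gamma/2}\ls\|G\|_\sharp$ because $\beta\ne0$.

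Sum these estimates, integrate in time, and use \eqref{d2}:
\[
X^2\ls\cE(0)^2+X_0^2+\delta^3+\int_0^T\cD(\|G\|_\sharp+\cD_0)\,dt .
\]
By \eqref{sharp}, $\|G\|_\sharp\le\eta\cD+C_\eta\cD_0$. Taking $\eta$ small proves the proposition.
\end{proof}

\section{Global Existence}

\subsection{Time Decay Estimate}

\begin{proposition}\label{closed}
Under \eqref{apriori}, $X+Y\ls\cE(0)$.
\end{proposition}

\begin{proof}
For $|\alpha|=2$, the function $t\p^\alpha U$ solves \eqref{lin} with zero data and
\[
S_1=tS_1^\alpha+\e\p^\alpha G,\qquad S_2=tS_2^\alpha,\qquad R=\p^\alpha U^P .
\]
Since $N\ge4$, we have $\||\nabla|^{-1}\jb\nabla^2R\|\ls\|\nabla V\|_{H^2}\ls\cD$. Proposition \ref{key}, Lemma \ref{source} and \eqref{d3} give
\[
Y\ls\delta^2+X^{1/4}\delta^{3/4}+X .
\]
Hence $\delta\ls X$. Proposition \ref{Xest} now gives $\delta\ls\cE(0)+\delta^{3/2}$, and $\delta_0$ is small.
\end{proof}

\subsection{Proof of Global Existence}

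\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: local solutions for data in $\mathscr S$.} Fix $\e$. Starting from $U^0=0$, define $g^{i+1}$ by
\begin{multline*}
\p_tg^{i+1}+\e^{-1}v\cdot\nabla g^{i+1}+\cN(U^i,g^{i+1})-\e^{-2}Q(2\mu,g^{i+1})\\
=\e^{-1}E^i\cdot v\mu q_1+\e^{-2}Q(\bar g^i,\mu)q_2 .
\end{multline*}
Define $(E^{i+1},B^{i+1})$ by Maxwell's equations with the current $\e^{-1}J(g^{i+1})$. All these iterates take the given initial data. They are constructed as in Lemma \ref{T1}, and the constraints are preserved.

The function $F^{i+1}_\pm$ solves the linear kinetic equation with the field $(E^i,B^i)$ and the collision term $Q(\bar F^i,F^{i+1}_\pm)$. Test this equation against $\lv^{2m_0}$ times the negative part of $F^{i+1}_\pm$. As $\bar F^i\ge0$, the positive part contributes with the good sign. Lemma \ref{coer} and Gronwall's lemma give $F^{i+1}_\pm\ge0$.

Apply Lemma \ref{coer} to $g^{i+1}$ with $m=K$, and to its derivatives of order at most $N$ with $m=k$. Let $\cE_i$ be the Hilbertian form of $\cE$ for $U^i$. Let $\tilde\cD_i^2$ be the sum, for $g^i$, of the corresponding terms $\e^{-2}(c_m\|\cdot\|^2_{D_m}+\Lambda_m\|\cdot\|^2_{m+\gamma/2})$. Use \eqref{c1}, \eqref{sharp}, and \eqref{Qmu} with $\Lambda_m\gg C_0$. As long as $\cE_i$ and $\cE_{i+1}$ are small, we obtain
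\begin{equation}\label{iter}
\frac d{dt}\cE_{i+1}^2+\tilde\cD_{i+1}^2\le\frac12\tilde\cD_i^2+C_\e(\cE_i^2+\cE_{i+1}^2).
\end{equation}
So $\cE_i\ls\cE(0)$ on an interval $[0,T_\e]$ that depends only on $\e$. By \eqref{Qa}, the differences $U^{i+1}-U^i$ satisfy an inequality of the same form in $L^2_{m_0}$. Hence the iterates converge.

The higher norms are bounded on the same interval. Since $C_0$ does not depend on $m$, an inequality of the form \eqref{iter}, with a constant depending on $m$, holds in every $L^2_m$. We then bound $H^{N'}_k$ for $N'>N$ by induction on $N'$, following the proof of Lemma \ref{comm}.

If fewer than $N'$ derivatives fall on $U^i$, that factor is already bounded, and the other factor is absorbed by \eqref{sharp} at order $N'$. If all $N'$ derivatives fall on $U^i$, the other factor is bounded in $L^\infty_xW^2_\ell$ and small in $L^\infty_xW^0_d$. In both cases we get \eqref{iter} for the new norm, up to an additive constant. The limit therefore lies in $C([0,T_\e];\mathscr S)$.

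\emph{Step 2: continuation.} The quantity $X+Y$ is continuous in $T$ and equals $\cE(0)$ at $T=0$. If $\delta_1$ is small, Proposition \ref{closed} improves \eqref{apriori}. So the solution is global and $X+Y\ls\cE(0)$ for all $T$. With \eqref{d1}, this gives \eqref{main1} and \eqref{main2}.

\emph{Step 3: uniqueness and general data.} The difference $\check U$ of two solutions $U,U'$ solves the equation with the operator $\cN(U,\cdot)$ and the source $-\cN(\check U,g')$. By \eqref{Qa},
\[
\e\|\cN(\check U,g')\|_{m_0-\gamma/2}\ls\delta_1\big(\|\check U\|_{m_0}+\|\check g\|_{m_0+\gamma/2}\big).
\]
Lemma \ref{coer} and \eqref{Qmu} give $\|\check U(t)\|_{m_0}\le e^{C_\e t}\|\check U(0)\|_{m_0}$. This proves uniqueness.

General data are approximated as follows. Mollify $U(0)$ in $x$ and multiply it by $1-\eta$. This keeps the constraints and gives $F_\pm\ge\eta\mu$. Truncate $g$ in $v$ and then mollify it in $v$, keeping $F_\pm\ge\eta\mu/2$. Finally, restore Gauss' law by adding $c(x)\mu$ to $g_+$, with $\|c\|_{H^N}\ll\eta$.

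The corresponding solutions converge by the difference estimate. The bound on $X+Y$ and Lemma \ref{decay} pass to the limit.
\end{proof}

\section{Limit to the Two-fluid Incompressible NSFM System with Ohm's Law}

\begin{lemma}\label{relax}
For microscopic $h=h(v)$ we have $|e^{t\cL}h|_{m_0}\ls(1+t)^{-2}|h|_k$.
\end{lemma}

\begin{proof}
Let $h(t,v)$ be microscopic with $\p_th=\cL h+S$. Split $h=h_1+\mu^{1/2}f$ as in Proposition \ref{key}, with $U=0$, $\e=1$ and no $x$-dependence:
\[
(\p_t-\cL+M\chi)h_1=S,\qquad(\p_t+L)f=M\chi\mu^{-1/2}h_1 .
\]
Since $\bP(\mu^{1/2}f)=-\bP h_1$, we have $|\chi f|_0\ls|f^\perp|_{\gamma/2}+|h_1|_d$. The two energy estimates give
\[
\sup_t|h|_m+\|h\|_{L^2_tW^0_{m+\gamma/2}}\ls|h(0)|_m+\|S\|_{L^2_tW^0_{m-\gamma/2}} .
\]
Apply this to $(1+t)^ie^{t\cL}h$ with $m=k-i|\gamma|$, for $i=0,1,2$ in turn.
\end{proof}

Thus $\cL^{-1}=-\int_0^\infty e^{t\cL}dt$ is bounded from microscopic functions in $W^0_k$ to $W^0_{m_0}$, and it inverts $\cL$. Summing over repeated indices, define
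\begin{equation}\label{coef}
\begin{gathered}
\nu=-\tfrac1{20}\jb{\mathsf a_{il}q_2,\cL^{-1}(\mathsf a_{il}\mu q_2)},\qquad\kappa=-\tfrac1{15}\jb{\mathsf b_iq_2,\cL^{-1}(\mathsf b_i\mu q_2)},\\
\sigma=-\tfrac13\jb{v_iq_1,\cL^{-1}(v_i\mu q_1)}.
\end{gathered}
\end{equation}
These numbers are positive, because $L$ is symmetric and nonnegative.

\begin{proof}[Proof of Theorem \ref{thm2}]
We drop the index $\e$ where no confusion can arise.

\emph{Step 1: the microscopic part.} By \eqref{rVMB},
\[
\e^2\p_tg^\perp-\cL g^\perp=-\e\Sigma,\qquad\Sigma=\bP^\perp[v\cdot\nabla g-E\cdot v\mu q_1+\e\cN(U,g)].
\]
By \eqref{Qa} and Lemma \ref{interp}, $\|\Sigma\|_k\ls\cE$. Lemma \ref{relax} and Duhamel's formula give \eqref{rate2}.

Substituting $g=\bP g+\e G$, we find $\Sigma=\Sigma^0+\e\Sigma^1$, where $\|\Sigma^1\|_k\ls\cD$ and
\[
\Sigma^0=(\mathsf a:\nabla u+\mathsf b\cdot\nabla\theta)\mu q_2+(\tfrac12\nabla n-E-u\times B)\cdot v\mu q_1+\tfrac12\cL\big((\bP g)^2/\mu\big).
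\]
We used the identity $Q(\overline{\bP g},\bP g)=-\frac12\cL((\bP g)^2/\mu)$. It follows by expanding the equilibria $\mu\exp(\tau\bP g/\mu)$ to second order in $\tau$.

Now take moments of $G=\cL^{-1}(\Sigma+\e\p_tg^\perp)$, and write $\Pi,\mathsf q$ for $\Pi(G),\mathsf q(G)$. By isotropy,
\begin{equation}\label{flux}
(\Pi,\mathsf q,j,\omega)=(\Pi^0,\mathsf q^0,j^0,n\theta)+\e(\p_t\mathsf r+\mathsf r'),
\end{equation}
where
\begin{gather*}
\Pi^0=u\otimes u-\tfrac{|u|^2}3I-\nu\big(\nabla u+\nabla u^T-\tfrac23(\nabla\cdot u)I\big),\qquad\mathsf q^0=\theta u-\kappa\nabla\theta,\\
j^0=nu+\sigma(E+u\times B-\tfrac12\nabla n),\\
\|\mathsf r\|_{L^\infty_tH^2}+\e^{-1}\|\mathsf r\|_{L^2_tH^2}+\|\mathsf r'\|_{L^2_tL^2}\ls1 .
\end{gather*}
The conservation laws are
\begin{equation}\label{cons}
\begin{aligned}
&\p_tu+\e^{-1}\nabla\pi+\nabla\cdot\Pi=\tfrac12(nE+j\times B),&&\p_tn+\nabla\cdot j=0,\\
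&\p_t\pi+\tfrac5{3\e}\nabla\cdot u+\tfrac53\nabla\cdot\mathsf q=\tfrac\e3j\cdot E,&&\p_t\vartheta+\nabla\cdot\mathsf q=\tfrac\e5j\cdot E .
\end{aligned}
\end{equation}

\emph{Step 2: the acoustic part.} We use dispersion, as Desjardins--Grenier \cite{DG} did for the low Mach number limit. For $2<q<\infty$, the Strichartz estimate \cite[Chapter 8]{BCD} reads
\[
\|e^{it|\nabla|}\phi\|_{L^q_tL^\infty_x}\ls\|\phi\|_{\dot B^{3/2-1/q}_{2,1}}\ls\|\nabla\phi\|_{H^{1/2}} .
\]
By \eqref{cons}, $w$ solves a wave system with speed $\sqrt{5/3}/\e$. The gradient of its source is bounded in $H^{1/2}$ by $C(\|\nabla^2G\|_{H^{1/2}_xW^0_\ell}+\cD^2)$. This is integrable in time by \eqref{d2}. Hence $\|w\|_{L^q_tL^\infty_x}\ls\e^{1/q}$.

Also $\|w\|_{L^\infty}\ls\|w\|^{1/4}\|\nabla^2w\|^{3/4}\ls(1+t)^{-3/4}$. Splitting the time axis at $\e^{-2}$, we obtain
\begin{equation}\label{disp}
\|w\|_{L^2_tL^\infty_x}\ls\e^{3/q-1}+\e^{1/2}\ls\e^{1/2-\eta}
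\end{equation}
for $q$ close to $2$.

\emph{Step 3: the slow variables.} Let $\mathcal R$ denote any expression $\p_tR+R'$, with $R$ bounded in $L^\infty_tL^2\cap L^2_tH^1$ and $R'$ bounded in $L^2_t\dot H^{-1}$. Recall that $L^{6/5}\subset\dot H^{-1}$. We have $\p_t\mathsf r\times B=\p_t(\mathsf r\times B)+\mathsf r\times(\nabla\times E)=\mathcal R$. The first equation of \eqref{cons} gives $\Delta\pi=\e\mathcal R$. Since $\theta=\vartheta+\frac25\pi$, \eqref{flux} and \eqref{cons} yield
\begin{align*}
(\p_t-\nu\Delta)\cP u&=\cP[-\nabla\cdot(u\otimes u)+\tfrac12(nE+j^0\times B)]+\e\mathcal R,\\
(\p_t-\kappa\Delta)\vartheta&=-\nabla\cdot(\theta u)+\e\mathcal R,\\
(\p_t-\tfrac\sigma2\Delta+\sigma)n&=-\nabla\cdot(nu+\sigma u\times B)+\e\mathcal R,\\
\p_t(E+\e\mathsf r)-\nabla\times B&=-j^0-\e\mathsf r',\qquad\p_tB+\nabla\times E=0 .
\end{align*}

Take $\e'\le\e$, mark the difference of the two solutions by a check, and put
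\begin{gather*}
\|\check Z\|_*=\|\check Z\|_{L^\infty_tL^2}+\|(\nabla\cP\check u,\nabla\check\vartheta,\nabla\check n,\check n,\check E)\|_{L^2_tL^2},\\
\mathsf w_\e=\min\{\|w^\e\|_{L^2_tL^\infty},\ \delta_1\|w^\e\|_{L^\infty_tL^2}\}.
\end{gather*}
The norms of $V$ in $L^2_tL^\infty$ and in $L^\infty_t(L^2\cap L^3)$, and of $j^0$ in $L^2_tL^3$, are $O(\delta_1)$. So the differences of $u\otimes u$, $\theta u$, $nu$ and $u\times B$ are bounded in $L^2_tL^2$ by
\[
C(\delta_1\|\check Z\|_*+\mathsf w_\e+\mathsf w_{\e'}).
\]
The difference of $nE+j^0\times B$ has the same bound in $L^2_tL^{6/5}$.

Apply the energy estimate to the three parabolic equations, after subtracting $\e R$ from each unknown. Then apply it to Maxwell's equations, with $\nabla\check n$ as a source. There the correction $\e\mathsf r$ produces the extra term
\[
\e\|\mathsf r\|_{L^2_tL^2}\big(\|\nabla\check B\|_{L^2_tL^2}+\|\check E\|_{L^2_tL^2}\big)\ls\e^2,
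\]
and likewise for $\e'$. We obtain
\begin{equation}\label{stab}
\|\check Z\|_*\ls\|\check Z(0)\|+\e+\mathsf w_\e+\mathsf w_{\e'} .
\end{equation}

By \eqref{disp}, the family $Z^\e$ is Cauchy in $L^\infty_tL^2$. By interpolation it is Cauchy in $L^\infty_tH^{N-1}$. Its limit $Z$ solves \eqref{NSFM} and inherits the uniform bounds. The weak limits of $j^\e$ and $\omega^\e$ follow from \eqref{flux}. Letting $\e'\to0$ in \eqref{stab} gives
\begin{equation}\label{stab2}
\|Z^\e-Z\|_*\ls e_\e+\e+\mathsf w_\e .
\end{equation}
With \eqref{disp}, this proves \eqref{rate1}.

\emph{Step 4: the rate $\e$.} Let $\mathsf W(a,\pi)=(\nabla\pi,\frac53\nabla\cdot a)$ for gradient fields $a$. This operator is skew for the norm $(\|a\|^2+\frac35\|\pi\|^2)^{1/2}$. Let $\mathsf D=\mathrm{diag}(\frac43\nu,\frac23\kappa)$. By \eqref{flux} and \eqref{cons},
\[
\p_tw+\e^{-1}\mathsf Ww-\mathsf D\Delta w=\mathsf H^\e+\e(\p_tR+R'),
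\]
where
\[
\mathsf H^\e=\Big((I-\cP)\big[-\nabla\cdot(u\otimes u-\tfrac{|u|^2}3I)+\tfrac12(nE+j^0\times B)\big],\ -\tfrac53\nabla\cdot(\theta u-\kappa\nabla\vartheta)\Big).
\]
Here $R,R'$ are as in Step 3. In addition $\|R\|_{L^2_tL^2}\ls\e$, because $R$ is now linear in $\mathsf r$. So $\mathsf WR=O(\e)$ in $L^2_t\dot H^{-1}$.

Let $\mathsf H$ be the same expression for the limit solution. As in Step 3,
\[
\|\mathsf H^\e-\mathsf H\|_{L^2_t\dot H^{-1}}\ls\|Z^\e-Z\|_*+\mathsf w_\e .
\]
We claim that the corrector $w^c=\mathsf W^{-1}\mathsf H$ satisfies
\begin{equation}\label{corr}
w^c\in L^\infty_tL^2\cap L^2_t\dot H^1,\qquad\p_tw^c\in L^1_tL^2+L^2_t\dot H^{-1}.
\end{equation}
Granting this, the energy estimate for $w-\e R-\e w^c$, together with \eqref{stab2}, gives
\[
\|w^\e\|_{L^\infty_tL^2}\ls\|w^\e(0)\|+e_\e+\e+\delta_1\|w^\e\|_{L^\infty_tL^2}.
\]
The last term is absorbed. With \eqref{stab2} and \eqref{rate2}, this proves \eqref{rate3}.

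It remains to prove \eqref{corr}; all functions now belong to the limit solution. The corrector consists of multipliers of order zero applied to $u\otimes u$, $\theta u$, $\nabla\theta$ and $|\nabla|^{-1}(nE+j\times B)$. Its first property follows from \eqref{main1} and $L^{6/5}\subset\dot H^{-1}$.

By \eqref{NSFM}, $\p_tZ\in L^2_tL^2$. Hence $\p_t(u\otimes u,\theta u)\in L^1_tL^2$ and $\p_t\nabla\theta\in L^2_t\dot H^{-1}$. Since $n,E,j\in L^2_tL^3$, both $\p_t(nE)$ and $j\times\p_tB$ lie in $L^1_tL^{6/5}$. Since $B\in L^4_tL^3$, the last term $\p_tj\times B$ also lies in $L^1_tL^{6/5}$, provided that $\p_tj\in L^{4/3}_tL^2$.

To see this, write $j=\sigma E+j'$. Then
\[
\p_tj'=\p_t(nu+\sigma u\times B)+\tfrac\sigma2\nabla\nabla\cdot j ,
\]
which lies in $L^{1,2}_tL^2$ by \eqref{d3}. Moreover,
\[
(\p_t+\sigma)\p_tE=-\nabla\times\nabla\times E-\p_tj' .
\]
Finally, $\|\nabla^2E\|^2\ls\|\nabla^2\jb\nabla^{-1}E\|\,\|E\|_{H^3}$. The bound on $X+Y$ therefore gives $(1+t)^{1/2}\nabla^2E\in L^2_tL^2$, and so $\nabla^2E\in L^{4/3}_tL^2$. Thus $\p_tE$ and $\p_tj$ belong to $L^{4/3}_tL^2$. This proves \eqref{corr} and the theorem.
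\end{proof}

\end{document}
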